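\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\dirPX}{\overrightarrow{\mathrm{PX}}}
\newcommand{\dirW}{\overrightarrow{\mathrm{W}}}
\newcommand{\norm}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\title{Short proofs of two theorems on elusive groups and small valency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Giudici, Morgan, Poto\v{c}nik and Verret proved that a vertex-transitive group of automorphisms of a connected graph of valency at most four always has a semiregular element. We deduce this from a counting argument in a pair of $2$-groups, without using any classification of graphs or of elusive groups. We also give a direct proof of their description of the elusive groups acting on connected digraphs of out-valency at most three.
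\end{abstract}

\maketitle

\section{Introduction}

A non-identity permutation whose cycles are of equal length is \emph{semiregular}, and a transitive permutation group is \emph{elusive} when none of its elements is semiregular. In 1981, Maru\v{s}i\v{c}~\cite{Marusic} raised the problem of whether the full automorphism group of a vertex-transitive digraph can be elusive. This was ruled out for cubic graphs in~\cite{MS} and for quartic graphs in~\cite{DMMN}. Giudici, Morgan, Poto\v{c}nik and Verret then extended these results to all transitive subgroups. Our main purpose is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1.1]{GMPV}}]\label{thm:graphs}
If $\Gamma$ is a connected graph of valency at most four and $G\leqslant\Aut(\Gamma)$ is vertex-transitive, then $G$ has a semiregular element.
\end{theorem}

For digraphs there are exceptions already in out-valency three. These were determined in the same paper, and we give a new proof of that result as well.

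\begin{theorem}[{\cite[Theorem 1.2]{GMPV}}]\label{thm:digraphs}
A vertex-transitive group $G$ of automorphisms of a connected digraph $\Gamma$ of out-valency at most three is elusive precisely when $\Gamma\cong\dirPX(3,r,1)$ for some $r=2^a\geqslant4$ and $G$ is conjugate in $W$ to one of the groups $N\rtimes\Lambda_i\langle\rho\rangle$ with $1\leqslant i\leqslant r/4$ (see Notation~\ref{notation}).
\end{theorem}

The proof of Theorem~\ref{thm:graphs} in~\cite{GMPV} contracts a perfect matching to obtain a graph of valency six, which is identified by the classification of Praeger and Xu~\cite{PX}. It then analyses elusive subgroups of $\Sym(\ZZ_3)\wr\Dih(r)$, and settles a last case using the list of elusive groups of degree $12$ from~\cite{seven} and a check of the actions of $\mathrm{A}\Gamma\mathrm{L}(1,9)$ of degree $24$. Smaller valencies are covered there by Theorem~\ref{thm:digraphs}, which in turn rests on a classification of digraphs due to Praeger~\cite{Praeger}.

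We keep the opening reduction of~\cite{GMPV}, as far as the appearance of the matching, and replace everything after it by one lemma on $2$-groups (Lemma~\ref{lem:involution}). Applied to Sylow subgroups of two edge-stabilisers and to two determinants, this lemma produces an involution that reverses an edge, and such an involution turns out to fix no vertex. The closest precedent we know is in work of Barbieri, Grazian and Spiga~\cite[Section 3]{BGS} on cubic graphs, where an edge-reversing involution is obtained from Djokovi\'c's classification of amalgams~\cite{Djokovic}. Beyond elementary algebra, we use only Burnside's theorem that a group of order $p^aq^b$, with $p$ and $q$ prime, is soluble~\cite{Burnside}, which is also used in~\cite{GMPV}.

Both theorems are proved in Section~\ref{sec:proofs}, independently of each other. Theorem~\ref{thm:graphs} needs only the two lemmas of Section~\ref{sec:prelim}. Section~\ref{sec:groups} is used only for Theorem~\ref{thm:digraphs}. It describes the exceptional groups, recasting part of~\cite[Section 3]{GMPV} in terms of a linear recurrence. The new step in the proof of that theorem is to read off the digraph from a minimal transitive subgroup, which makes~\cite{Praeger} unnecessary.

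Some restriction on the valency is needed even for full automorphism groups: Freedman and Lee~\cite{FL} have recently found vertex-transitive graphs of valency $63$ with no semiregular automorphism. Burness and Giudici~\cite{BG} showed that six is the least valency of a connected graph with an elusive arc-transitive group. For vertex-transitive groups the least valency is five or six~\cite{GMPV}, and we do not decide between these values.

\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology}
Groups and digraphs are finite, and digraphs have at least two vertices and no loops. A \emph{graph} is a digraph whose set of arcs is symmetric, and a digraph is \emph{connected} if its underlying graph is. We write $\Gamma^+(v)$ for the set of out-neighbours of a vertex $v$, or $\Gamma(v)$ in a graph. For a permutation group $G$, we write $v^G$ for the orbit of $v$, $G_v$ for its stabiliser and $G_{uv}$ for $G_u\cap G_v$. Centralisers and normalisers in $Y$ are written $\cent{Y}{X}$ and $\norm{Y}{X}$. Elementary abelian $p$-groups are regarded as vector spaces over $\ZZ_p$.

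A transitive group is elusive if and only if each of its elements of prime order fixes a point. Hence transitive subgroups of an elusive group are elusive. An elusive group also has trivial centre, since a central element that fixes one point fixes them all.

We recall that a connected vertex-transitive digraph $\Gamma$ is strongly connected. Indeed, the set of vertices reachable from $x$ has size independent of $x$ and can only shrink as $x$ moves along an arc, so it does not depend on $x$. Thus no non-empty proper set of vertices is closed under taking out-neighbours. In particular,
\begin{equation}\label{eq:transitive}
\text{if $H\leqslant\Aut(\Gamma)$ and $\Gamma^+(v)\subseteq v^H$, then $H$ is vertex-transitive.}
\end{equation}

\subsection{Two lemmas}
The first lemma condenses the reduction made in~\cite{GMPV}.

\begin{lemma}\label{lem:reduction}
Let $G$ be an elusive group of automorphisms of a connected digraph $\Gamma$ of out-valency at most four, let $M$ be a minimal normal subgroup of $G$ and let $v$ be a vertex. Then $G$ is a $\{2,3\}$-group, $M$ is elementary abelian with at least three orbits on vertices, and $M_v$ has an orbit of length at least three on $\Gamma^+(v)$.
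\end{lemma}

\begin{proof}
An element $g\in G$ of prime order $p$ fixes some but not all vertices. By strong connectivity, it fixes a vertex and moves one of its out-neighbours. So a conjugate of $g$ fixes $v$ and has a $p$-cycle on $\Gamma^+(v)$. In particular $p\leqslant3$, so $G$ is soluble by Burnside's theorem and $M$ is elementary abelian. As $G$ is elusive, $M$ is the union of its vertex-stabilisers. These are proper subgroups, and vertices in the same $M$-orbit have the same stabiliser. No group is a union of two proper subgroups, so $M$ has at least three orbits.

Taking $g\in M$ above shows that $M_v$ has one or two nontrivial orbits on $\Gamma^+(v)$. Since $G$ has trivial centre, it is not a $2$-group, and taking $g$ of order $3$ shows that $G_v$ induces a $3$-cycle on $\Gamma^+(v)$. This $3$-cycle permutes the nontrivial $M_v$-orbits, so it preserves each of them. As it preserves no $2$-subset of $\Gamma^+(v)$, the last assertion follows.
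\end{proof}

The second lemma is the heart of the proof of Theorem~\ref{thm:graphs}. It refines the familiar bound $|\cent{A}{a}|^2\geqslant|A|$ for an involutory automorphism $a$ of an elementary abelian $2$-group $A$.

\begin{lemma}\label{lem:involution}
Let $P$ and $Q$ be $2$-subgroups of a group, and let $A$ be a subgroup of index two in both. Let $\chi\colon P\to\{\pm1\}$ and $\psi\colon Q\to\{\pm1\}$ be homomorphisms, and put
$$A_0=\{x\in A\mid\chi(x)=\psi(x)\}.$$
If no nontrivial subgroup of $A_0$ is normalised by both $P$ and $Q$, then $(P\cup Q)\setminus A$ contains an involution.
\end{lemma}

\begin{proof}
The squares of the elements of $A$ generate a subgroup of $A_0$ normalised by $P$ and $Q$, so $A$ is elementary abelian. Choose $a\in P\setminus A$ and $b\in Q\setminus A$, and put $C=\cent{A}{a}$ and $D=\cent{A}{b}$. Both $P$ and $Q$ centralise $C\cap D$, so
\begin{equation}\label{eq:trivial}
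C\cap D\cap A_0=1.
\end{equation}
Since $|A:A_0|\leqslant2$, this gives $|C\cap D|\leqslant2$.

Suppose that $(P\cup Q)\setminus A$ contains no involution. The endomorphism $x\mapsto x^ax$ of $A$ has kernel $C$, so its image $I$ has order $|A|/|C|$. The squares $(ax)^2=a^2x^ax$, for $x\in A$, form the coset $a^2I$. None of them is trivial, so they generate a subgroup of order $2|I|$. Each square $(ax)^2$ lies in $\ker\chi$, and it lies in $C$ because it commutes with $ax$ and with $x$. Therefore
$$|C|^2\geqslant2|A|,\quad\text{with equality only if } C\leqslant\ker\chi.$$
In the same way, $|D|^2\geqslant2|A|$, with equality only if $D\leqslant\ker\psi$. Now
$$2|A|\leqslant|C||D|=|CD||C\cap D|\leqslant2|A|,$$
so equality holds everywhere. Thus $C\cap D$ has order $2$ and lies in $\ker\chi\cap\ker\psi$, contrary to~\eqref{eq:trivial}.
\end{proof}

\section{The exceptional subgroups of $\Sym(\ZZ_3)\wr\ZZ_r$}\label{sec:groups}

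We begin with the objects named in Theorem~\ref{thm:digraphs}, keeping the symbols of~\cite{GMPV}.

\begin{notation}\label{notation}
Let $r=4m$, where $m\geqslant1$ is a power of $2$. The \emph{Praeger--Xu digraph} $\dirPX(3,r,1)$ has vertex set $\ZZ_3\times\ZZ_r$ and an arc from $(x,y)$ to $(x',y+1)$ for all $x$, $x'$ and $y$. Its out-neighbourhoods are the \emph{fibres} $\ZZ_3\times\{y\}$, so its automorphism group is $\dirW=\Sym(\ZZ_3)\wr\ZZ_r$. This has index two in $W=\Sym(\ZZ_3)\wr\Dih(r)$, where $\Dih(r)$ is the dihedral group of order $2r$ acting on $\ZZ_r$. Taking $0\leqslant y<r$, define $\rho\in\dirW$ and $\tau\in W$ by
$$(x,y)^\rho=\begin{cases}(x,y+1)&\text{if }y<r-1,\\(-x,0)&\text{if }y=r-1,\end{cases}\qquad\qquad(x,y)^\tau=(x,r-1-y).$$
Then $\rho$ has order $2r$ and $\rho^\tau=\rho^{-1}$. Let $S=\ZZ_3^r$ be the group of maps $(x,y)\mapsto(x+c_y,y)$ and let $V=\{\pm1\}^r$ be the group of maps $(x,y)\mapsto(\varepsilon_yx,y)$. Thus $\dirW=S\rtimes V\langle\rho\rangle$, and $V\langle\rho\rangle$ is a $2$-group. Put
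$$N=\{(x+y,x,y,x-y)\mid x,y\in\ZZ_3^m\}\leqslant S,\qquad\Lambda=\{(z,z,z,z)\mid z\in\{\pm1\}^m\}\leqslant V.$$
Conjugation by $\rho$ shifts the coordinates of $\Lambda$ cyclically, making it the module $\ZZ_2[t]/(t^m-1)$. As $t^m-1=(t-1)^m$ over $\ZZ_2$, there is exactly one $\rho$-invariant subgroup $\Lambda_i\leqslant\Lambda$ of order $2^i$ for each $i\in\{0,\ldots,m\}$.\hfill$\diamond$
\end{notation}

We extend each $c\in S$ and each $\varepsilon\in V$ to a sequence indexed by $\ZZ$, by setting $c_{i+r}=-c_i$ and $\varepsilon_{i+r}=\varepsilon_i$. For all $i\in\ZZ$ we then have
$$(c^\rho)_i=c_{i-1},\qquad(c^\tau)_i=c_{r-1-i},\qquad(c^\varepsilon)_i=\varepsilon_ic_i.$$
The group $N$ consists of the solutions of the recurrence
\begin{equation}\label{eq:recurrence}
c_{i+2m}=c_i-c_{i+m},
\end{equation}
and so $N^\tau$ consists of the solutions of $c_{i+2m}=c_i+c_{i+m}$.

\begin{lemma}\label{lem:sequences}
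With Notation~\ref{notation}, the following hold.
\begin{enumerate}
\item The $\rho$-invariant subgroups of $S$ are $1$, $N$, $N^\tau$ and $S$.
\item Every sequence in $N$ has a zero term, but each of $N$ and $N^\tau$ contains a sequence with no two consecutive zero terms.
\item $\norm{V}{N}=\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $t$ acting as $\rho^{-1}$, the module $S$ is $\ZZ_3[t]/(t^r+1)$, and over $\ZZ_3$ we have
$$t^r+1=(t^{2m}+t^m-1)(t^{2m}-t^m-1).$$
The roots of $t^r+1$ have multiplicative order $8m$, and $3$ has order $2m$ modulo $8m$. Each root thus has degree $2m$ over $\ZZ_3$, so both factors are irreducible. Their kernels, $N$ and $N^\tau$, are therefore the only nontrivial proper submodules.

(2) The recurrence~\eqref{eq:recurrence} treats the residue classes modulo $m$ independently. On each class, its nine solutions are the zero sequence and the eight shifts of the periodic sequence with repeating block
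\begin{equation}\label{eq:block}
0,\ 1,\ -1,\ -1,\ 0,\ -1,\ 1,\ 1.
\end{equation}
This proves the first claim. For $0\leqslant j<m$, choose on the class of $j$ a nonzero solution that vanishes at $j$ if $j$ is even, and at $j+2m$ if $j$ is odd. Modulo $r$, the resulting sequence vanishes exactly at the even integers in $[0,m)$ and the odd integers in $[2m,3m)$. No two of these are consecutive modulo $r$. Conjugating by $\tau$ gives such a sequence in $N^\tau$.

(3) The elements of $\Lambda$ are those $\varepsilon\in V$ with $\varepsilon_{j+m}=\varepsilon_j$ for all $j$, and they preserve~\eqref{eq:recurrence}. Conversely, let $\varepsilon\in\norm{V}{N}$ and $j\in\ZZ$. By~\eqref{eq:block}, some $c\in N$ has $(c_{j-m},c_j,c_{j+m})=(0,1,-1)$. Applying~\eqref{eq:recurrence} to $c^\varepsilon$ gives $\varepsilon_{j+m}=\varepsilon_j$.
\end{proof}

\begin{lemma}\label{lem:groups}
With Notation~\ref{notation}, the elusive subgroups of $\dirW$ containing $\rho$ are the groups $N\rtimes\Lambda_i\langle\rho\rangle$ with $1\leqslant i\leqslant m$ and their conjugates by $\tau$.
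\end{lemma}

\begin{proof}
Let $G\leqslant\dirW$ be elusive and contain $\rho$. By transitivity, $3$ divides $|G|$, so $G\cap S\neq1$. Also $G\cap S\neq S$, as $S$ has semiregular elements. By Lemma~\ref{lem:sequences}(1), after conjugating by $\tau$ if necessary, we have $G\cap S=N$. The element $\rho^r=(-1,\ldots,-1)\in V$ inverts $S$ and centralises $V\langle\rho\rangle$. Hence, if $wc\in G$ with $w\in V\langle\rho\rangle$ and $c\in S$, then $c^2=[\rho^r,wc]\in G$, so both $c$ and $w$ lie in $G$. It follows that $G=N\rtimes(G\cap V)\langle\rho\rangle$. The group $G\cap V$ is $\rho$-invariant, contains $\rho^r$ and lies in $\Lambda$ by Lemma~\ref{lem:sequences}(3). So it is $\Lambda_i$ for some $i\geqslant1$.

Conversely, $N\rtimes\Lambda_i\langle\rho\rangle$ is transitive, because the $N$-orbits are the fibres. Its elements of order $3$ lie in $N$, and so fix a vertex by Lemma~\ref{lem:sequences}(2). By Sylow's theorem, each of its involutions is conjugate to one of the form $\lambda\rho^j$ with $\lambda\in\Lambda$. The action on the set of fibres shows that $2m$ divides $j$. Thus $\rho^j$ centralises $\Lambda$, and $1=(\lambda\rho^j)^2=\rho^{2j}$. So $r$ divides $j$, and $\lambda\rho^j$ fixes $(0,0)$.
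\end{proof}

\section{Proof of Theorems~\ref{thm:graphs} and~\ref{thm:digraphs}}\label{sec:proofs}

Each theorem is recalled briefly before its proof.

\medskip

\noindent\textbf{Theorem~\ref{thm:graphs}.} \emph{A connected graph $\Gamma$ of valency at most four has no elusive group of automorphisms.}

\begin{proof}
Suppose otherwise, and choose an elusive $G\leqslant\Aut(\Gamma)$ of least order. Then no proper subgroup of $G$ is transitive. Let $M$ be a minimal normal subgroup of $G$ and let $v$ be a vertex. By Lemma~\ref{lem:reduction}, $M$ has at least three orbits.

If $M_v$ were transitive on $\Gamma(v)$, then any two vertices with a common neighbour would lie in the same $M$-orbit, and $M$ would have at most two orbits by connectivity. So, by Lemma~\ref{lem:reduction}, the orbits of $M_v$ on $\Gamma(v)$ have lengths $3$ and $1$, and $M$ is an elementary abelian $3$-group.

For each vertex $x$, let $x'$ be the unique neighbour of $x$ fixed by $M_x$. The map $x\mapsto x'$ commutes with $G$. Comparing orders gives $M_x=M_{x'}$, so $x''=x$. Hence any element of $G$ taking $v$ to $v'$ interchanges them. Fix $u\in\Gamma(v)\setminus\{v'\}$. The group $G$ is transitive on the arcs $(x,y)$ with $y\neq x'$. These include $(v,u)$ and $(u,v)$, so some element of $G$ interchanges $u$ and $v$.

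Let $A$ be a Sylow $2$-subgroup of $G_{uv}$. As $|G_v:G_{uv}|=3$, it is also a Sylow $2$-subgroup of $G_v=G_{vv'}$. Extend $A$ to Sylow $2$-subgroups $P$ and $Q$ of the setwise stabilisers in $G$ of $\{v,v'\}$ and $\{u,v\}$, respectively. Then
$$|P:A|=|Q:A|=2,\qquad v^P=\{v,v'\},\qquad v^Q=\{u,v\}.$$
The orbit of $v$ under $M\langle P,Q\rangle$ contains $\Gamma(v)$, so~\eqref{eq:transitive} and the choice of $G$ give
\begin{equation}\label{eq:generation}
G=M\langle P,Q\rangle.
\end{equation}

Now $P$ acts by conjugation on the $\ZZ_3$-space $M_v=M_{v'}$, and $Q$ acts on its hyperplane $M_{uv}$. Let $\chi\colon P\to\{\pm1\}$ and $\psi\colon Q\to\{\pm1\}$ be the determinants of these two actions. To check the hypothesis of Lemma~\ref{lem:involution}, let $B\leqslant A$ be normalised by $P$ and $Q$, with $\chi=\psi$ on $B$. Then $B$ acts trivially on the one-dimensional space $M_v/M_{uv}$, so it preserves a nontrivial coset of $M_{uv}$. This coset has odd size and $B$ is a $2$-group, so $\cent{M}{B}\neq1$. By~\eqref{eq:generation}, $\cent{M}{B}$ is normal in $G$, and hence equals $M$. By~\eqref{eq:generation} again, $B$ is normal in $G$. As $B$ fixes $v$, it is trivial.

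Lemma~\ref{lem:involution} therefore provides an involution $h\in(P\cup Q)\setminus A$. Since $G$ is elusive, $h$ fixes a vertex, so it is conjugate to an element of $A$ by Sylow's theorem. But $MA$ is normal in $G$ by~\eqref{eq:generation}, so $h\in MA$. Thus one of $P$ and $Q$ lies in $MA$, and~\eqref{eq:generation} becomes $G=QM$ or $G=PM$. As $|v^P|=|v^Q|=2$, it follows that $M$ has at most two orbits, a contradiction.
\end{proof}

\noindent\textbf{Theorem~\ref{thm:digraphs}.} \emph{The elusive groups of automorphisms of connected digraphs of out-valency at most three are the $W$-conjugates of the groups $N\rtimes\Lambda_i\langle\rho\rangle$ acting on $\dirPX(3,r,1)$, where $r=2^a\geqslant4$ and $1\leqslant i\leqslant r/4$.}

\begin{proof}
The listed groups lie in $\dirW$ and are elusive by Lemma~\ref{lem:groups}. Conversely, let $G$ be an elusive group of automorphisms of a connected digraph $\Gamma$ of out-valency at most three. By the same lemma, it is enough to identify $\Gamma$ with $\dirPX(3,r,1)$, for some $r=2^a\geqslant4$, in such a way that $\rho\in G$.

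Let $H$ be a minimal transitive subgroup of $G$, let $M$ be a minimal normal subgroup of $H$ and let $v$ be a vertex. By Lemma~\ref{lem:reduction}, $\Gamma^+(v)$ is an $M_v$-orbit of length three, and $M$ is an elementary abelian $3$-group with $n\geqslant3$ orbits. Choose $g\in H$ with $v^g\in\Gamma^+(v)$. Then $H=M\langle g\rangle$ by~\eqref{eq:transitive}, so $g$ permutes the $M$-orbits in a single $n$-cycle.

If $1\neq h\in\langle g\rangle$, then $\cent{M}{h}$ is normal in $H$. It is not $M$, since $H$ has trivial centre, so $\cent{M}{h}=1$. As $M$ is a $3$-group, $h$ cannot have order $3$. Since $H$ is a $\{2,3\}$-group, the order of $g$ is thus a power of $2$, say $2r$, and the involution $g^r$ inverts $M$. This involution fixes a vertex, so $n$ divides $r$. In particular $r\geqslant4$, and we may use Notation~\ref{notation}.

We claim that $U=M_v$ has index $3$ in $M$. Every element of $M$ fixes a vertex, so $M$ is the union of the subgroups $U^{g^i}$. The subgroups $U_k=UU^g\cdots U^{g^k}$ therefore increase from $U_0=U\neq M$ to $M$. Since $|U:U\cap U^g|=|\Gamma^+(v)|=3$, each step has index at most $3$. Hence some $U_k$ is the kernel of a nonzero linear map $f\colon M\to\ZZ_3$. As $g^r$ inverts $M$, the rule
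$$\theta(x)_i=f\bigl(x^{g^{-i}}\bigr)\qquad(i\in\ZZ)$$
defines a nonzero linear map $\theta\colon M\to S$, and $\theta(x^g)=\theta(x)^\rho$. By Lemma~\ref{lem:sequences}(1) and~(2), some $\theta(x)$ has no two consecutive zero terms. Choose $i$ with $x\in U^{g^i}$. If $k\geqslant1$, then $f$ vanishes on both $U$ and $U^g$, so $\theta(x)_i=\theta(x)_{i-1}=0$. Thus $k=0$, as claimed.

The $M$-orbits therefore have length three, so $\Gamma^+(v)=(v^M)^g$. Applying $H$ gives $\Gamma^+(w)=(w^M)^g$ for every vertex $w$. The $2$-element $g^n$ preserves each $M$-orbit, so $g^{2n}=1$ and hence $n=r$. The involution $g^r$ commutes with $g$, so it induces a transposition on every $M$-orbit. Label $v^M$ by $\ZZ_3\times\{0\}$ so that $(x,0)^{g^r}=(-x,0)$, and give $(x,0)^{g^y}$ the label $(x,y)$ for $0<y<r$. This identifies $\Gamma$ with $\dirPX(3,r,1)$ and $g$ with $\rho$.
\end{proof}

\end{document}
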